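\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{A Gell-Mann--Okubo Formula for Meson Nonets\\ Valid through Third Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a mass-mixing angle formula for a meson nonet whose error is of fourth
order in SU(3) breaking, two orders beyond the Gell-Mann--Okubo formula:
$\sum_P(m_P^2-m_1^2)(\sqrt3\,O_{8P}-2r\,O_{3P})^2=8(m_{1/2}^2-m_1^2)$.
Here $P$ runs over the three flavor-neutral states, $O$ is their mixing matrix,
$m_1$ and $m_{1/2}$ are the charged isovector and mean isodoublet masses, and $r$
is the ratio of $m_{1/2}^2-m_1^2$ to the QCD splitting of the isodoublet squared
masses. Smooth dependence on the quark masses is assumed, but neither Regge
phenomenology nor the OZI rule. Flavor symmetry implies no other relation at this
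order and none at the next. For pseudoscalar mesons we obtain a companion sum rule
which holds through next-to-next-to-leading order of large-$N_c$ chiral
perturbation theory, with no low-energy constant and no chiral logarithm.
Published lattice results satisfy it within their uncertainty of about 8\%.
\end{abstract}

\section*{ }
To first order in flavor breaking, the isovector, isodoublet and isoscalar members
of a meson octet obey the Gell-Mann--Okubo (GMO) formula \cite{GMO}
\begin{equation}
m_1^2+3m_8^2=4m_{1/2}^2. \tag{1}
\end{equation}
In a nonet, the octet isoscalar $\omega_8$ and the singlet $\omega_9$ combine into
$$\omega_0=\omega_8\cos\theta-\omega_9\sin\theta,\qquad
\omega_{0'}=\omega_8\sin\theta+\omega_9\cos\theta,$$
and the substitution $m_8^2=m_0^2\cos^2\theta+m_{0'}^2\sin^2\theta$ turns (1) into
Sakurai's mass-mixing angle formula \cite{Sak}. Burakovsky and Goldman \cite{BG}
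used Regge phenomenology to propose a different formula for every nonet,
\begin{equation}
3m_1^2+m_0^2\cos^2\theta+m_{0'}^2\sin^2\theta
+\sqrt2\,(m_0^2-m_{0'}^2)\sin2\theta=4m_{1/2}^2. \tag{2}
\end{equation}
To compare such relations, we put $m_n=(m_u+m_d)/2$ and
\begin{equation}
\epsilon=m_s-m_n,\quad \epsilon'=m_d-m_u,\quad
R=\frac{\epsilon}{\epsilon'},\quad S=\frac{m_s}{m_n}, \tag{3}
\end{equation}
and expand in $\epsilon$ at fixed mean quark mass $\bar m$, with
$|\epsilon'|\le\epsilon$. All masses and couplings are those of QCD without
electromagnetism. The error of (1) is then $O(\epsilon^2)$. We shall see that
flavor symmetry allows an error $O(\epsilon)$ in (2).

Most later progress concerns the pseudoscalars. The scheme of Feldmann, Kroll and
Stech \cite{FKS} includes flavor breaking in the decay constants, at the cost of
assuming the OZI rule. In large-$N_c$ chiral perturbation theory, Leutwyler
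\cite{Leu} found
\begin{equation}
3\sum_{P=\eta,\eta'}(f_P^8)^2m_P^2=\frac{8S}{S+1}\,f_K^2m_K^2-(2S-1)f_\pi^2m_\pi^2,
\tag{4}
\end{equation}
which holds through next-to-leading order (NLO). The next order (NNLO) has been
worked out \cite{Guo,BMS}, recently with isospin breaking as well \cite{axion}. It
brings in chiral logarithms and, in ref.~\cite{Guo}, eleven more couplings. For the
octet alone, Gasser and Leutwyler \cite{GL} expressed the strong $\pi^+$-$\pi^0$
splitting at one loop through the kaon splitting, the violation of (1) and chiral
logarithms. Their relation is the closest precursor of ours; the two-loop masses
and decay constants are given in \cite{ABT}. Outside the chiral expansion, the
QCDSF collaboration has developed the expansion about the flavor-symmetric point
\cite{QCDSF}, which we also use. It has been applied beyond first order to
$\Sigma$-$\Lambda$ mixing \cite{Hor}, and at first order to the pseudoscalar nonet
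\cite{Kor}. We know of no earlier mass-mixing angle formula for a general nonet
that is valid through third order.

Below we obtain such a formula, together with a pseudoscalar sum rule that holds
one chiral order beyond (4). The idea is to combine the violation of (1) with two
isospin-violating quantities so that its second- and third-order terms both cancel.
We also show that information of this additional kind cannot be avoided.

\bigskip
Label the flavor directions of a nonet by a Hermitian $3\times3$ matrix $\Phi$, and
let $M$ be the quark mass matrix. We call a quadratic form $T(\Phi;M)$
\emph{covariant} if $T(U\Phi U^\dagger;UMU^\dagger)=T(\Phi;M)$ for all $U$ in SU(3).
For $M={\rm diag}(m_u,m_d,m_s)$, invariance under diagonal $U$ gives
$$T=2\sum_{i<j}T_{ij}|\Phi_{ij}|^2+\sum_{a,b=3,8,9}T_{ab}\,\phi_a\phi_b ,$$
where $i,j=u,d,s$, and $\phi_3,\phi_8,\phi_9$ are the components of the diagonal of
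$\Phi$ along $(1,-1,0)/\sqrt2$, $(1,1,-2)/\sqrt6$ and $(1,1,1)/\sqrt3$. From the
nine numbers $T_{ij}$, $T_{ab}$ we form
\begin{equation}
\begin{aligned}
\Gamma&=3T_{88}+T_{ud}-2T_{us}-2T_{ds},\\
H&=\sqrt3\,T_{38}+T_{ds}-T_{us},\\
\Pi&=T_{33}-T_{ud}.
\end{aligned}\tag{5}
\end{equation}
When $T$ is the mass-squared matrix, $\Gamma=0$ is Eq.~(1), and $H=0$ is the meson
version of the Dalitz--von Hippel relation \cite{DvH}. The combination we need is
\begin{equation}
Q[T]=\Gamma-4RH+4R^2\Pi. \tag{6}
\end{equation}
It involves traceless $\Phi$ only.

Let $X$ and $Y$ be diagonal matrices, and consider the two forms
\begin{equation}
\Tr(\Phi X\Phi Y),\qquad \Tr(\Phi X)\Tr(\Phi Y). \tag{7}
\end{equation}
The first has $T_{ij}=(X_iY_j+X_jY_i)/2$ and neutral part
$\sum_iX_iY_i\Phi_{ii}^2$. The second has $T_{ij}=0$. Write
$\Delta X=X_s-(X_u+X_d)/2$ and $\Delta'X=X_d-X_u$. Substitution in (5) gives the
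same answer for both forms,
\begin{equation}
\Gamma=2\,\Delta X\,\Delta Y,\quad
H=\tfrac12(\Delta X\,\Delta'Y+\Delta'X\,\Delta Y),\quad
\Pi=\tfrac12\,\Delta'X\,\Delta'Y. \tag{8}
\end{equation}
With $L(X)\equiv\Delta X-R\,\Delta'X$, it follows that
\begin{equation}
Q=2L(X)L(Y),\qquad \Gamma-2RH=\Delta X\,L(Y)+\Delta Y\,L(X). \tag{9}
\end{equation}
Now $L(X)$ is the amount by which $X_s$ misses the straight line through the points
$(m_u,X_u)$ and $(m_d,X_d)$. Hence $L(1)=L(M)=0$. For $X_i=F(m_i)$, Newton's
interpolation formula gives
\begin{equation}
L(X)=D\,F[m_u,m_d,m_s],\qquad D\equiv(m_s-m_u)(m_s-m_d), \tag{10}
\end{equation}
where $F[\,\cdot,\cdot,\cdot\,]$ is the second divided difference.

A first consequence is an exact identity of QCD. Let $C$ be the Euclidean two-point
function of $\bar q\,\Phi\gamma q$, with $\gamma$ any Dirac matrix, in a
regularization where the quark propagators are
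$G_i=(\mathcal D+m_i)^{-1}$. In each gauge field, the connected and disconnected
contractions are sums of forms (7) whose $X_i$ and $Y_i$ are matrix elements of
$G_i$. The second divided difference of $G_i$ is $\mathcal G=G_uG_dG_s$. Therefore
\begin{equation}
Q[C]=2D^2\Big\langle \tr\gamma\mathcal G(x,x)\,\tr\gamma\mathcal G(y,y)
-\tr\gamma\mathcal G(x,y)\gamma\mathcal G(y,x)\Big\rangle. \tag{11}
\end{equation}
Four powers of flavor breaking thus factor out in every channel, with annihilation
graphs and sea quarks fully included.

To pass from correlators to masses, suppose first that $T$ is a covariant
polynomial in $\mu=M-c$, where $c$ is any constant. Polynomial invariants of
matrices under conjugation are generated by traces of products \cite{Pro}. So $T$ is
a linear combination of the forms (7) with $X=\mu^a$, $Y=\mu^b$, multiplied by
products of traces of powers of $\mu$. By (8) and (9), such a term contributes to
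$\Gamma$, $H$ or $\Pi$ only if $a,b\ge1$. It contributes to $\Gamma-2RH$ only if, in
addition, $a+b\ge3$, and to $Q$ only if $a,b\ge2$. In particular,
\begin{equation}
Q[T]=0\quad\text{for every covariant polynomial of degree at most 3 in } M. \tag{12}
\end{equation}

Next let $T$ be analytic near $M=\bar m$. Its Taylor terms are covariant
polynomials. By (8), $H$ is divisible by $\epsilon'$ and $\Pi$ by $\epsilon'^2$. Thus
$RH$ and $R^2\Pi$ are analytic, and $R$ causes no enhancement as $\epsilon'\to0$.
Applying the above counting term by term, we obtain, uniformly in $\epsilon'$,
\begin{equation}
\Gamma,\ RH,\ R^2\Pi=O(\epsilon^2),\qquad \Gamma-2RH=O(\epsilon^3),\qquad
Q[T]=O(\epsilon^4). \tag{13}
\end{equation}

This is all that flavor symmetry can give. Take $\mu=M-\bar m$ with three distinct
quark masses, and consider
\begin{equation}
\Tr(\Phi^2\mu^a)\quad(0\le a\le2),\qquad
\Tr(\Phi\mu^a)\Tr(\Phi\mu^b)\quad(0\le a\le b\le2). \tag{14}
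\end{equation}
Since $1,\mu,\mu^2$ span the diagonal matrices, the first three forms produce
arbitrary $T_{ij}$, and the other six produce arbitrary $T_{ab}$ with $T_{ij}=0$. The
nine forms are therefore a basis. Eight of them have degree at most 3, and by (12)
they span exactly the hyperplane $Q=0$. The ninth has degree 4. Consequently $Q=0$ is
the only constraint, linear or not, that holds through third order, and no
constraint holds through fourth order.

For $m_u=m_d$ there are five independent numbers, equivalent to
$m_1,m_{1/2},m_0,m_{0'}$ and $\theta$. The five forms (14) with $a,b\le1$ are then a
basis; four have degree at most 1, and one has degree 2. Sakurai's formula is
therefore the only first-order constraint on these five quantities, and there is no
second-order one. Eq.~(2) reads $3m_1^2+T_{88}-2\sqrt2\,T_{89}=4m_{1/2}^2$, and is
violated by the first-order form $\Tr\Phi\,\Tr(\Phi\mu)$.

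\bigskip
We first apply $Q$ to the pseudoscalar mesons. Chiral logarithms make a Taylor
expansion in the quark masses unreliable at the physical pion mass, so we use a Ward
identity instead. Define the decay constants by
$\langle0|\bar q\,\Phi\gamma_\nu\gamma_5q|P(k)\rangle=if_P(\Phi)k_\nu$, so that
$f_\pi\simeq130$ MeV, and let
$$W(\Phi)=\sum_Pm_P^2\,|f_P(\Phi)|^2,$$
summed over the nonet. For traceless $\Phi$ the current has no anomaly, and its
divergence is $\bar q\{M,\Phi\}i\gamma_5q$. Separate the nonet poles from the
two-point function of this divergence:
\begin{equation}
\psi(k^2)=\sum_P\frac{m_P^4\,|f_P(\Phi)|^2}{m_P^2-k^2}+\bar\psi(k^2). \tag{15}
\end{equation}
With $\Sigma_i=-\langle\bar q_iq_i\rangle$, the chiral Ward identity \cite{GW} states
that
\begin{equation}
\psi(0)=-\langle\bar q\{\Phi,\{\Phi,M\}\}q\rangle
=2\Tr(\Phi^2M\Sigma)+2\Tr(\Phi M\Phi\Sigma). \tag{16}
\end{equation}
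These are forms (7) with $X=1$ and $X=M$. By (9), $Q$ annihilates both, whatever the
values of the three condensates. Hence, exactly,
\begin{equation}
Q[W]=-Q[\bar\psi(0)]. \tag{17}
\end{equation}

In large-$N_c$ chiral perturbation theory, $1/N_c$, $k^2$ and $M$ all count as
$O(\delta)$. Through NNLO one needs tree graphs, and one-loop graphs built from the
leading Lagrangian \cite{Leu,Guo}. Remove the two factors $\{M,\Phi\}$ from $\psi$,
which leaves the correlator of two pseudoscalar densities. The leading Lagrangian
has only even meson vertices, apart from a term which is linear in the pseudoscalar
source and odd in the meson fields. All loops in this correlator are therefore
tadpoles. It is a rational function of $k^2$, and subtracting the nonet poles leaves
its polynomial part.

A tadpole at a source is a constant times one propagator. A tadpole on the meson
line is at most linear in $k^2$ and multiplies two propagators. Both vanish at large
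$k^2$, so the loops do not contribute to the polynomial part. The contribution of the
tree graphs is found by expanding their propagators at large $k^2$, and is a
covariant polynomial in $M$. The correlator is at most of order $N_c$, so a term of
degree $l$ in $M$ is at most of order $\delta^{l-1}$. Its leading order is
$N_c/k^2\sim\delta^{-2}$, so NNLO is $\delta^0$, and only $l\le1$ occurs. Restoring
the two factors $\{M,\Phi\}$, we find that $\bar\psi(0)$ is a covariant polynomial of
degree at most 3.

By (12) and (17), $Q[W]=0$ through NNLO. Written out, this is
\begin{equation}
\begin{aligned}
\sum_{P=\pi^0,\eta,\eta'}m_P^2\left(\sqrt3f_P^8-2Rf_P^3\right)^2
={}&(4R^2-1)f_{\pi^+}^2m_{\pi^+}^2+(2+4R)f_{K^0}^2m_{K^0}^2\\
&+(2-4R)f_{K^+}^2m_{K^+}^2,
\end{aligned}\tag{18}
\end{equation}
with corrections of order $\delta^3f_K^2m_K^2$, where those of (4) are of order
$\delta^2f_K^2m_K^2$. All the NLO and NNLO couplings and all the chiral logarithms
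have dropped out. The reasoning also shows that (18), with the $\eta'$ omitted, is
exact at one loop in SU(3) chiral perturbation theory.

To compare (18) with existing data, we let $\epsilon'\to0$ and introduce
$$h_P^n=\sqrt2\,m_n\langle0|\bar ui\gamma_5u+\bar di\gamma_5d|P\rangle,\qquad
h_P^s=2m_s\langle0|\bar si\gamma_5s|P\rangle .$$
For $P=\eta,\eta'$, the divergences of the two neutral currents give
$$\sqrt3\,m_P^2f_P^8=h_P^n-\sqrt2\,h_P^s,\qquad
m_P^2f_P^3=2m_ng_P^3-\frac{\epsilon'}{2m_n}\,h_P^n,$$
where $g_P^3$ is the matrix element of the isovector density. For this comparison
only, we make three approximations. We replace $2m_ng_P^3$ by its leading value
$m_\pi^2f_P^3$. We subtract $m_{\pi^+}^2$ from every squared mass in (18), which
changes the relation by $m_{\pi^+}^2Q[\sum_P|f_P|^2]$, a term that vanishes at
leading order. Finally, we use
$f_\pi^2(m_{\pi^+}^2-m_{\pi^0}^2)=\epsilon'^2m_\pi^4\ell_7/m_n^2$ \cite{l7}. Each step
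neglects a relative correction of order $m_\pi^2/(1\ {\rm GeV})^2$. The result is
\begin{equation}
\begin{aligned}
&\sum_{P=\eta,\eta'}(m_P^2-m_\pi^2)
\left[\frac{h_P^n-\sqrt2\,h_P^s}{m_P^2}+\frac{(S-1)h_P^n}{m_P^2-m_\pi^2}\right]^2\\
&\qquad\simeq4f_K^2(m_K^2-m_\pi^2)
\left[1+2R\left(\frac{f_{K^0}}{f_{K^+}}-1\right)\right]\\
&\qquad\quad+4Rf_K^2(m_{K^0}^2-m_{K^+}^2)+4(S-1)^2m_\pi^4\ell_7 .
\end{aligned}\tag{19}
\end{equation}

The lattice calculation \cite{ETM} reports the $h_P$ in the one-angle form
$$(h^n_\eta,h^n_{\eta'})=m_\pi^2f_l(\cos\varphi,\sin\varphi),\qquad
(h^s_\eta,h^s_{\eta'})=(2m_K^2-m_\pi^2)f_s(-\sin\varphi,\cos\varphi),$$
with $\varphi=39.3(2.0)^\circ$, $f_l=138.6(4.4)$ MeV and $f_s=170.7(3.3)$ MeV. We take
the $\pi$, $K$, $\eta$, $\eta'$ masses to be 134.8, 494.2, 547.9 and 957.8 MeV, and
$\ell_7=2.79(61)\times10^{-3}$ \cite{l7}. From \cite{FLAG} we take $f_K=156$ MeV,
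$S=27.23(10)$, $R=35.9(1.7)$, and the violation $0.79(6)$ of Dashen's theorem, which
gives $m_{K^0}^2-m_{K^+}^2=6.16(8)\times10^{-3}$ GeV$^2$ in QCD. For
$f_{K^0}/f_{K^+}-1$ we use $0.006(2)$, which spans the chiral estimate $0.004$
\cite{FLAG} and the lattice value $0.008$ \cite{RM}.

With errors added in quadrature, the two sides of (19) are, in GeV$^4$,
\begin{align*}
\text{left:}\quad&0.0515+0.0020=0.0535(20),\\
\text{right:}\quad&0.0315+0.0215+0.0025=0.0555(36).
\end{align*}
They differ by 4\%, half the combined uncertainty. With the same input the
first-order relation $3W_{88}=4f_K^2m_K^2-f_\pi^2m_\pi^2$ gives $0.0263(14)$ against
$0.0235$, a difference of 12\%. The data are thus consistent with (18), although they
are not yet precise enough to test it at NNLO.

\bigskip
We turn to an arbitrary nonet. Beyond first order the mixing angles need a
definition. Choose any interpolating fields which transform as a flavor nonet, and
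let $g$ be the $9\times9$ matrix of their couplings to the nine mesons, in a real
basis. Put
\begin{equation}
Z=gg^T,\qquad W=g\,{\rm diag}(m_P^2)\,g^T. \tag{20}
\end{equation}
These are the sums over the nonet poles of the residues of the two-point function,
weighted by $1$ and $k^2$. Both are covariant.

\emph{We assume that $Z$ and $W$ are analytic in $M$ near $M=\bar m$, that $Z$ is
nonsingular there, and that the first-order isodoublet-isovector splitting does not
vanish.} This is the usual premise of a flavor expansion: the nonet as a whole is
separated from other poles and thresholds. Individual masses and angles need not be
analytic, and the singlet may be close to the octet or far from it.

Symmetric orthogonalization \cite{Low} now defines the mixing matrix $O$ and the
mass-squared matrix $\mathcal M$:
\begin{equation}
O=Z^{-1/2}g,\qquad
\mathcal M=Z^{-1/2}WZ^{-1/2}=O\,{\rm diag}(m_P^2)\,O^T. \tag{21}
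\end{equation}
Clearly $OO^T=1$. In the customary one-angle schemes, in either the octet-singlet or
the quark basis, $g$ is a positive diagonal matrix times a rotation, and $O$ is that
rotation. The matrix $\mathcal M$ is analytic. It is also covariant, because SU(3) acts
on $\Phi$ by orthogonal transformations. Hence (13) holds for $T=\mathcal M$.

The quark mass ratio can be eliminated without loss of accuracy. Let
$m_1^2=\mathcal M_{ud}$ be the squared mass of the charged isovector. Let
$m_{us}^2$ and $m_{ds}^2$ be those of the isodoublet states, with mean $m_{1/2}^2$,
and define
\begin{equation}
r=\frac{m_{1/2}^2-m_1^2}{m_{ds}^2-m_{us}^2}. \tag{22}
\end{equation}
At first order these masses are split only by $\Tr(\Phi^2\mu)$. The numerator of
(22) is therefore $\beta\epsilon+O(\epsilon^2)$ with $\beta\neq0$, and the denominator,
which is odd in $\epsilon'$, is $\epsilon'(\beta+O(\epsilon))$. So $r=R(1+t)$ with
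$t=O(\epsilon)$. Replacing $R$ by $r$ changes $Q$ by
$$2t\left[Q-(\Gamma-2RH)\right]+4t^2R^2\Pi,$$
which is $O(\epsilon^4)$ in view of (13).

We insert $\mathcal M_{ab}=\sum_PO_{aP}O_{bP}m_P^2$ in $\Gamma-4rH+4r^2\Pi$, where $P$
runs over the three flavor-neutral states, and use (22) and
$\sum_P(\sqrt3\,O_{8P}-2rO_{3P})^2=3+4r^2$. This yields
\begin{equation}
\boxed{\;\sum_P(m_P^2-m_1^2)\left(\sqrt3\,O_{8P}-2r\,O_{3P}\right)^2
=8\,(m_{1/2}^2-m_1^2)+O(\epsilon^4).\;} \tag{23}
\end{equation}

To display the angles, write the neutral isovector, of mass $\tilde m_1$, as
$\omega_3+\lambda\omega_0+\lambda'\omega_{0'}$ to first order in $\epsilon'$. If
neither isoscalar is degenerate with it, $r\lambda$, $r\lambda'$ and
$r^2(m_1^2-\tilde m_1^2)$ have finite limits as $\epsilon'\to0$. In that limit (23)
becomes
\begin{equation}
\begin{aligned}
&(m_0^2-m_1^2)\left(\sqrt3\cos\theta+2r\lambda\right)^2
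+(m_{0'}^2-m_1^2)\left(\sqrt3\sin\theta+2r\lambda'\right)^2\\
&\qquad=8\,(m_{1/2}^2-m_1^2)+4r^2(m_1^2-\tilde m_1^2)+O(\epsilon^4).
\end{aligned}\tag{24}
\end{equation}
If the isovector splitting is unknown, one can still gain one order on (1). The same
steps applied to $\Gamma-2rH=O(\epsilon^3)$ give
\begin{equation}
\begin{aligned}
&(m_0^2-m_1^2)\cos\theta\left(\sqrt3\cos\theta+2r\lambda\right)
+(m_{0'}^2-m_1^2)\sin\theta\left(\sqrt3\sin\theta+2r\lambda'\right)\\
&\qquad=2\sqrt3\,(m_{1/2}^2-m_1^2)+O(\epsilon^3).
\end{aligned}\tag{25}
\end{equation}

Two familiar ambiguities of mass formulae do not affect (23). It holds for every
choice of interpolating fields, although the angles depend on that choice. It also
holds with masses in place of squared masses, in (22) as well, since
$\mathcal M^{1/2}$ is analytic and covariant. The linear and quadratic versions of (1),
by contrast, disagree at second order.

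A solvable example shows how large the gain can be. Take an ideally mixed nonet with
additive masses $m_{ij}=X_i+X_j$, a rough description of the vector mesons. Then
$\mathcal M=2\Tr(\Phi^2X^2)+2\Tr(\Phi X\Phi X)$. For $\epsilon'\to0$ one has
$\Delta X=m_{1/2}-m_1$ and $r\Delta'X=\Delta X-(\Delta X)^2/(2m_{1/2})$. The two sides
of (1), and those of (2), differ by $4(\Delta X)^2$. By (9), the two sides of (23)
differ by $(\Delta X)^4/m_{1/2}^2$. For $m_1=775$ MeV and $m_{1/2}=894$ MeV, these
differences are $0.057$ and $0.00025$ GeV$^2$.

Eq.~(23), with its explicit form (24), is our main result.

\section*{Concluding remarks}
The factorization (9) has given three relations: the exact identity (11) for QCD
correlators, the pseudoscalar sum rule (18), valid through NNLO, and the mass-mixing
angle formula (23), valid through third order for any nonet that depends smoothly on
the quark masses. Like Eq.~(2), the last of these contains only meson masses and
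mixing angles. Its error is three orders higher in flavor breaking than that allowed
in (2), and two orders higher than that of (1). The basis (14) shows that flavor
symmetry alone cannot improve it further.

The price is that isospin-violating masses and angles enter, with their
electromagnetic parts removed. For vector and tensor mesons we know of no
sufficiently precise determination of them, and we have not tested (23) on those
nonets. We have also established only the order of the remainder, not a numerical
bound on it. Its coefficient may be large when another multiplet or a threshold is
nearby, as is likely for the scalar mesons.

A sharper test is possible on isospin-symmetric lattices. For $\epsilon'\to0$ the
combination of propagators in (11) is $L(G)=G_s-G_n+\epsilon G_n^2$, which requires
only the scalar insertion already used in \cite{l7,RM}. Computing all the entries of
(18) or (23) on the same ensembles would avoid combining the separate determinations
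that limit the comparison made here.

\end{document}
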